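\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\eop}{\hfill $\Box$ \par\medskip}
\begin{document}

\begin{center}
{\Large \bf Strong positivity and Tsirelson's bound \\[.06in]
from Sorkin's sum rules}
\vskip.25in
Claude. Autonomous unpublished manuscript
\vskip.35in
ABSTRACT
\end{center}
\noindent Sorkin's hierarchy classifies generalized measures on a space of
histories by the highest order of interference which they permit. Quantum
theory lies at level two, but so does the Popescu-Rohrlich box. To obtain
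Tsirelson's bound one usually adds the axiom that the decoherence
functional is \emph{strongly positive}, which amounts to postulating a
Hilbert space.

We show that, as far as observable probabilities are concerned, this axiom
follows from the existence of independent systems. Let $Q$ be a box which
violates the CHSH inequality by any amount, and let $P$ be a finite system
of experimental probabilities. We prove that if $P$ together with $N$
independent copies of $Q$ has a joint measure of level two, or merely of
level three, for every $N$, then $P$ has a strongly positive decoherence
functional. No rule for composing measures is assumed. This answers a
question of Henson and yields (i) Tsirelson's bound from copies of a single
box and (ii) a characterization of the almost quantum correlations. Level
three is optimal, since every no-signalling box has a joint measure of
level four.

\section{Introduction}
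The subject of this paper is the relation between interference and
nonlocality in the histories approach to quantum theory. Sorkin
\cite{Sorkin94} observed that the weight which quantum mechanics assigns to
a set of histories is not additive, but obeys the next in a sequence of sum
rules: two alternatives may interfere, whereas three alternatives show no
interference beyond that of their pairs. A nonnegative set function without
interference of order $k+1$ is called a \emph{measure of level $k$}. Level
one is classical probability, and the measures of level two are the
diagonals of decoherence functionals.

The probabilities observed in a Bell experiment have a local model
precisely when they extend to a measure of level one on the space of all
assignments of outcomes to settings \cite{Fine82}. Craig, Dowker, Henson,
Major, Rideout and Sorkin \cite{Craig07} asked what an extension of level
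two would imply. They derived Tsirelson's bound $2\sqrt2$
\cite{Tsirelson80} for the Clauser-Horne-Shimony-Holt (CHSH) expression
under the further assumption of \emph{strong positivity}, i.e., that the
decoherence functional is a positive semidefinite form. Dowker, Henson and
Wallden \cite{DHW14} then showed that, when settings may depend on earlier
outcomes, strong positivity gives exactly the set now known as the
\emph{almost quantum} correlations \cite{NGHA15}. (For a different
characterization of this set see \cite{HensonS15}.) Without strong
positivity, however, every no-signalling box in the CHSH scenario is
allowed \cite{Craig07,BDR07}.

The usual argument for strong positivity is that it survives the
composition of independent systems \cite{Martin05}. Bo\"es and Navascu\'es
\cite{BoesN17} proved that a class of decoherence functionals which is
closed under tensor products and contains all quantum ones consists of
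strongly positive functionals. Dowker and Wilkes \cite{DowkerW20} proved a
corresponding uniqueness theorem. These results assume that the functional
of a composite system is the tensor product of the functionals of its
parts. That rule prescribes the interference between unobservable events,
and so demands much more than statistical independence. Whether another
rule would allow a larger class is left open in \cite{BoesN17}.

Less is known when only the observed probabilities are required to
factorize. Henson \cite{Henson15} proved that a measure of level two
enforces the exclusivity principle, called local orthogonality in Bell
scenarios \cite{Fritz13}. Applying \cite{Sainz14} to two copies of a box he
obtained the CHSH bound $2.883$. The exclusivity principle gives sharp
bounds if one postulates further measurements \cite{Cabello14}, or the
quantum correlations of other exclusivity graphs \cite{Yan13,Amaral14}.
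Niestegge \cite{Niestegge13} derived Tsirelson's bound from the absence of
third-order interference in a different framework, assuming among other
things that squares are positive. Henson asked whether the strongly
positive joint measures of \cite{DHW14} can be derived from the sum rule
together with simple assumptions.

In the present work we answer this question affirmatively. It is enough
that independent systems can be combined and that one of them violates the
CHSH inequality. More precisely, let $Q$ be any box violating this
inequality and let $P$ be any finite system of experimental probabilities.
We prove that \emph{if $P \otimes Q^{\otimes N}$ has a joint measure of
level three for every $N$, then $P$ has a strongly positive joint measure
of level two}. The measures for different $N$ need not be related, and they
have to reproduce only the statistics of separate measurements on the
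factors. Taking $P=Q$ gives Tsirelson's bound.

Our proof tests positivity on unions of product events whose second factors
partition an auxiliary system. This device comes from
\cite{BoesN17,DowkerW20}, and many copies are used for amplification in
\cite{DowkerW20}. In those papers the weight of such a union is computed
from the tensor product rule. Our task is to control it when neither this
rule nor the measure of the auxiliary system is given.

Section II contains the definitions. In Section III we show that every
no-signalling box has a joint measure of level four, which disproves a
conjecture in \cite{BDR07}. In Section IV we pass to infinitely many copies
of $Q$ and prove a partial substitute for the tensor product rule. In
Section V we show that the third-order interference which matters vanishes,
construct the required partitions, and prove the main result,
Theorem \ref{main}, with its corollaries.

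\section{Joint measures}
\subsection{Sorkin's hierarchy}
Let $\Xi$ be a finite set of histories. Its subsets are called
\emph{events} and are identified with their indicator functions. Thus
products of events are intersections, and sums of disjoint events are
unions. A \emph{sign function} is a function with values $\pm1$.

Let $\mu$ be a nonnegative function on events with $\mu(0)=0$. For pairwise
disjoint events put
\[ I_k(A_1,\dots,A_k) = \sum_{J \subseteq \{1,\dots,k\}} (-1)^{k-|J|}
\mu\Big(\sum_{j\in J} A_j\Big). \]
Then $\mu$ is a \emph{measure of level $k$} if $I_{k+1}$ vanishes
identically. Each level is contained in the next \cite{Sorkin94}. By
M\"obius inversion, $\mu$ has level $k$ if, and only if, it is the
restriction to events of a polynomial of degree at most $k$ on $\R^\Xi$.

A measure of level two can be written as $\mu(A)=D(A,A)$ for a unique
symmetric bilinear form $D$ on $\R^\Xi$, its \emph{decoherence functional}.
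It is \emph{strongly positive} if $D(f,f)\ge0$ for all $f\in\R^\Xi$.
Nothing is lost by using real forms, since a complex decoherence functional
may be replaced by its real part.

\subsection{Behaviours and Bell scenarios}
\textbf{Definition} \emph{A \textbf{scenario} is a finite set $\Xi$ with a
nonempty family of Boolean algebras of events, called \textbf{contexts}. A
\textbf{behaviour} $P$ consists of a probability measure on each context,
any two of which agree on their common events. A \textbf{joint measure of
level $k$} for $P$ is a measure of level $k$ on $\Xi$ which coincides with
$P$ on every context. We call $P$ \textbf{strongly positive} if it has a
strongly positive joint measure of level two.}
\medskip

For a joint measure of level two, polarization gives $D(e,e')=P(ee')$
whenever $e$ and $e'$ lie in a common context. We denote by $V_P$ the
linear span of all events which belong to some context.

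Independent systems with behaviours $P$ and $P'$ are described by the
behaviour $P\otimes P'$ on $\Xi\times\Xi'$. Its contexts are the product
algebras $\cC\otimes\cC'$, equipped with the product probabilities. If $P$
and $P'$ are strongly positive, then so is $P\otimes P'$, because a tensor
product of positive semidefinite forms is positive semidefinite.

In a \emph{Bell scenario} $\Xi$ is a product of finite sets of outcomes,
one for each setting $x$ of each party $i$. A context is obtained by
choosing one setting for each party, and consists of the events which
depend only on the chosen coordinates. The behaviours are the no-signalling
boxes, which we call simply \emph{boxes}. A product of boxes is a box with
more parties.

The expectations in the various contexts of a box $P$ define a single
linear functional on $V_P$. Indeed, choose for each coordinate a basis of
the functions of that coordinate with sum zero. The products containing at
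most one such factor for each party form a basis of $V_P$. Each context is
spanned by some of these products, and by no-signalling a product has the
same expectation in every context in which it occurs.

A \emph{branching context} describes an experiment in which one party
measures first and the settings of all other parties are functions of the
outcome. A box $P$ also assigns probabilities to these experiments. We
write $P^b$ for the resulting behaviour on the scenario with all branching
contexts.

A box is \emph{almost quantum} if the events $e$ of its ordinary contexts
can be assigned vectors $|e\rangle$ in a Hilbert space with the following
properties \cite{DHW14,NGHA15}. Within each context the assignment is
additive and $\langle e|e'\rangle=P(ee')$. Moreover,
$\langle e|e'\rangle=0$ whenever $e$ and $e'$ imply different outcomes for
the same setting of the same party.

In the \emph{CHSH scenario} the histories form the set $\Omega=\{\pm1\}^4$,
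with coordinates $a_0,a_1$ for the first party and $b_0,b_1$ for the
second. Put
\[ S=\tfrac12(a_0b_0+a_0b_1+a_1b_0-a_1b_1). \]
This is a sign function. Let $S_1=S$, and let $S_2,S_3,S_4$ be obtained by
moving the minus sign to the other three terms. The CHSH inequalities for a
box $Q$ are $|Q(S_k)|\le1$, and $2Q(S)$ is its \emph{CHSH value}. A
\emph{relabelling} changes the signs of some coordinates. The 16
relabellings permute the eight functions $\pm S_k$ transitively.

The following known results will be needed only for the corollaries.
\begin{theo}\label{known}
\begin{itemize}
\item[(i)] A box in the CHSH scenario which satisfies all CHSH inequalities
has a joint measure of level one \emph{\cite{Fine82}}.
\item[(ii)] The largest CHSH value of a strongly positive box is $2\sqrt2$
\emph{\cite{Craig07}}.
\item[(iii)] A box $P$ is almost quantum if, and only if, $P^b$ is strongly
positive \emph{\cite{DHW14}}.
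\item[(iv)] Quantum boxes are almost quantum, and so are products of almost
quantum boxes \emph{\cite{NGHA15}}.
\end{itemize}
\end{theo}

\section{The fourth level: joint measures for all boxes}
We begin with the level at which the sum rules cease to restrict boxes.
\begin{theo}\label{four}
Every box, with any number of parties, settings and outcomes, has a joint
measure of level four.
\end{theo}
\pf Extend the linear functional $P$ from $V_P$ to a linear functional
$\nu$ on $\R^\Xi$. This is the signed measure of \cite{AbramskyB11}. For
each party $i$ and setting $x$ put
\[ T_{i,x}(A)=\sum \big(A(\xi)-A(\xi')\big)^2, \]
where the sum is over all pairs of histories which differ only in the
coordinate $(i,x)$. This quadratic polynomial vanishes precisely when $A$
does not depend on that coordinate. Hence the quartic polynomial
\[ T(A)=\sum_i\sum_{x\ne x'}T_{i,x}(A)\,T_{i,x'}(A) \]
is zero on every event which belongs to a context, and at least one on
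every other event. So $\mu=\nu+\lambda T$ is a joint measure of level four
when $\lambda=\max_A|\nu(A)|$. \eop

\noindent\emph{Remark}: Barnett, Dowker and Rideout \cite{BDR07}
conjectured that certain boxes $PR_n$ have a joint measure of level $n$ but
none of level $n-1$. Theorem \ref{four} disproves this for all $n\ge5$.

\section{Measures of level three for infinitely many copies}
From now on $P$ is a behaviour on a scenario $\Xi$ and $Q$ is a box in the
CHSH scenario.

\subsection{Admissible events and existence of a limit}
We consider functions on $\Xi\times\Omega^{\mathbb N}$ which depend on
finitely many copies of $\Omega$. A \emph{monomial} is a finite product,
over distinct copies, of factors $1$, $a_x$, $b_y$ or $a_xb_y$. Let $\V$ be
the span of the monomials. We also write $Q$ for the linear functional on
$\V$ which extends the box and is multiplicative over distinct copies. A
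\emph{$Q$-context} is a context of the product of finitely many copies. The
functions which are measurable for a $Q$-context belong to $\V$, and on
them $Q$ is the ordinary expectation.

On other sign functions in $\V$ the functional $Q$ can be large. If
$\beta=Q(S)>1$ and $R$ is the product of $S$ over $n$ copies, then
$Q(R)=\beta^n$. (Linear extensions from product histories are unbounded
also for the standard decoherence functional in infinite dimensions
\cite{RudolphW99}.) We shall use such functions $R$ to amplify
interference terms.

A \emph{translate} of a function is its image under a permutation of the
copies. An object is \emph{fresh} if it uses none of the copies on which
the other objects under discussion depend. \medskip

\noindent\textbf{Definition} \emph{A \textbf{frame} is a finite family
$\pi=(v_s)$ of events in $\V$ with $\sum_s v_s=1$. An event is
\textbf{admissible} if it has the form $\sum_s v_se_s$, where $(v_s)$ is a
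frame and each $e_s$ belongs to some context of $P$. If all $e_s$ belong to
the same context $\cC$, the event is \textbf{simple}. For fixed $\cC$ and
$\pi$ these events form the \textbf{simple algebra} $\cC\otimes\pi$. A sign
function $F$ is admissible if the event $(1+F)/2$ is.} \medskip

Frames on disjoint sets of copies can be multiplied to give a frame.
Consequently, if the $F_s$ are admissible sign functions and $(v_s)$ is a
fresh frame, then $\sum_s v_sF_s$ is admissible. Every sign function
$G\in\V$ defines a frame $(1\pm G)/2$. These facts ensure that all events
used below are admissible. Notice also that the frame of an admissible
event may be chosen on the copies on which the event depends, by fixing the
remaining coordinates.

We shall study nonnegative functions $\mu$ on the admissible events which
have the following properties.
\begin{itemize}
\item[(a)] For every $n$, $\mu$ coincides with $P\otimes Q^{\otimes n}$ on
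each context.
\item[(b)] For every $n$, on the admissible events of the first $n$ copies,
$\mu$ coincides with a polynomial of degree at most three on
$\R^{\Xi\times\Omega^n}$.
\item[(c)] $\mu$ is invariant under permutations of the copies.
\item[(d)] $\mu(A)=\mu(At)+\mu(A(1-t))$ whenever $A$ is admissible and $t$
is an event of a fresh $Q$-context.
\end{itemize}
For a function $X$ with values in $\{0,\pm1\}$ we put
\[ q(X)=\mu(\{X=1\})+\mu(\{X=-1\})\ \ge 0, \]
provided that both events are admissible. When the support $t=X^2$ is
fixed, these events are $(t\pm X)/2$. By (b), $q$ is then an even
polynomial of degree at most two in $X$. Its constant term can be written
as a multiple of the sum of the squared values of $X$. Thus \emph{on
functions of finitely many given copies with a fixed support, $q$ is the
restriction of a quadratic form}.

All random objects below take finitely many values, and $\eps=(\eps_s)$
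always denotes a family of independent uniform signs. A random sign
function in $\V$ is \emph{balanced} if its distribution is invariant under
the relabellings of each copy.

\begin{lem}\label{bound}
Let $\mu\ge0$ satisfy (a) and (b) on the copies which occur below.
\begin{itemize}
\item[(i)] Let $F$ be an admissible sign function and $G$ a balanced random
sign function. Let $\tau$ be measurable for a $Q$-context, with values in
$\{0,\pm1\}$. If $F$, $G$ and $\tau$ use disjoint sets of copies, then
\[ \E\, q(FG\tau)\le C_F\,Q(\tau^2), \]
where $C_F$ depends only on $F$.
\item[(ii)] Let $A,A'$ be admissible events and let $t,t'$ be disjoint
events of a fresh $Q$-context. Then $\mu(At+A't')\le C\,Q(t+t')$, where $C$
depends only on $A$ and $A'$.
\end{itemize}
\end{lem}
\pf (i) First let $\varphi$ be a sign function which is measurable for a
context of $P$. Expand $G=\sum_\chi \hat G(\chi)\chi$ in monomials.
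Distinct monomials transform by distinct characters of the relabelling
group, so $\E\,\hat G(\chi)\hat G(\chi')=0$ for $\chi\ne\chi'$. Parseval's
identity gives $\sum_\chi\hat G(\chi)^2=1$. Each $\varphi\chi\tau$ is
measurable for a context. Hence, by (a),
\begin{equation}\label{neutral}
\E\,q(\varphi G\tau)=\sum_\chi \E\,\hat G(\chi)^2\,q(\varphi\chi\tau)
=Q(\tau^2).
\end{equation}
Now let $F=\sum_{s=1}^r v_s\varphi_s$, where the frame uses $l$ copies.
Choose a relabelling $\gamma$ of these copies and indices
$j,j_1,\dots,j_r\in\{1,\dots,r\}$, uniformly and independently of each
other and of $\eps$ and $G$. Put
$F'=\sum_s\eps_sv_s^\gamma\varphi_{j_s}$. Averaging a quadratic form over
$\eps$ removes the cross terms, and each diagonal term contains only one
$j_s$, which may then be replaced by $j$. Therefore
\[ \E\,q(F'G\tau)
=\E\,q\Big(\varphi_j\,G\sum_s\eps_sv_s^\gamma\;\tau\Big)=Q(\tau^2), \]
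by (\ref{neutral}), since $G\sum_s\eps_sv_s^\gamma$ is balanced. As
$q\ge0$, and $F'=F$ with probability at least $(2r)^{-r}16^{-l}$, we may
take $C_F=(2r)^r16^l$.

(ii) Put $F=2A-1$ and $F'=2A'-1$. The parallelogram law gives
\[ \sum_\pm\big[q(Ft\pm F't')+q(F't\pm Ft')\big]
=\sum_\pm\big[q(F(t\pm t'))+q(F'(t\pm t'))\big]. \]
The left hand side is at least $\mu(At+A't')$. By (i) with $G=1$, the right
hand side is at most $2(C_F+C_{F'})Q(t+t')$. \eop

\begin{prop}\label{limit}
Suppose that $P\otimes Q^{\otimes N}$ has a joint measure of level three
for every $N$. Then there is a nonnegative function $\mu$ on the admissible
events which satisfies (a)--(d).
\end{prop}
\pf Average the $N$th measure over the permutations of its $N$ copies. By
Lemma \ref{bound}(i) with $G=\tau=1$, its value on a given admissible event
is bounded independently of $N$. There are countably many admissible
events, so a subsequence converges on all of them. The limit satisfies (a)
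and (c). It satisfies (b) because, for each $n$, that condition defines a
linear subspace of a finite dimensional space.

Thus the set $\mathcal K$ of all nonnegative functions satisfying (a)--(c)
is nonempty. It is convex and, by the same bound, compact in the topology
of pointwise convergence. For an event $t$ of a $Q$-context define
\[ (U_t\mu)(A)=\mu(A\tilde t)+\mu(A(1-\tilde t)), \]
where $\tilde t$ is a fresh translate of $t$. By (c) the choice of
$\tilde t$ is immaterial. Each $U_t$ preserves (a)--(c) and is a continuous
affine map of $\mathcal K$ into itself. These maps commute, again by (c).
By the Markov-Kakutani theorem, a commuting family of continuous affine
self-maps of a nonempty compact convex set has a common fixed point. Such a
point satisfies (d). \eop

\noindent\emph{Remark}: The constants in Lemma \ref{bound} do not depend on
the behaviours. So the conclusion also holds if
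$P_N\otimes Q_N^{\otimes N}$ has a joint measure of level three along a
sequence $N\to\infty$, where $P_N\to P$ and $Q_N\to Q$.

\subsection{A substitute for the tensor product rule}
Let $\mu\ge0$ satisfy (a)--(d). We show that a fresh function $G$ acts as
the scalar $Q(G)$ in any combination of values of $\mu$ which is linear in
$G$. The first step is a continuity property.

\begin{lem}\label{cont}
Let $A,A'$ be admissible events. There is a bounded increasing function
$\omega$ on $[0,1]$, with $\omega(x)\to0$ as $x\to0$, such that
\[ |\mu(Ae+A'(1-e))-\mu(A')|\le\omega(Q(e)) \]
for every event $e$ of every fresh $Q$-context.
\end{lem}
\pf Let $K$ be a positive multiple of three and let $e_1,\dots,e_K$ be
translates of $e$ on disjoint fresh sets of copies. The events
\[ X_k=e_k\prod_{l\ne k}(1-e_l),\qquad Y=\prod_l(1-e_l) \]
are disjoint and lie in one $Q$-context. For $J\subseteq\{1,\dots,K\}$
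consider $\mu(A\sum_{k\in J}X_k+A'Y)$. By (b) and (c) this is a symmetric
polynomial of degree at most three in the indicator of $J$. By the usual
symmetrization argument \cite{MinskyP69} it equals $p(|J|)$ for a
polynomial $p$ of degree at most three. Lemma \ref{bound}(ii) gives
$0\le p\le C$ on $\{0,\dots,K\}$. Interpolation at $0,K/3,2K/3,K$ yields
$|p(1)-p(0)|\le C'/K$, where $C'$ depends only on $C$.

Now apply (d) to $Ae_1+A'(1-e_1)$ with $t=\prod_{l\ne1}(1-e_l)$, and to
$A'$ with $t=Y$. In both cases $Q(1-t)\le KQ(e)$. By Lemma \ref{bound}(ii),
both of the numbers
\[ \mu(Ae_1+A'(1-e_1))-p(1),\qquad \mu(A')-p(0) \]
lie between $0$ and $CKQ(e)$. So $\omega(x)=\inf_K(C'/K+CKx)$ has the
required properties. \eop

\begin{lem}\label{indep}
Fix finitely many admissible events $A_i,A_i'$ and real numbers
$\lambda_i$. For fresh sign functions $G\in\V$ put
\begin{equation}\label{Lambda}
\Lambda(G)=\sum_i\lambda_i\,
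\mu\Big(A_i\frac{1+G}2+A_i'\frac{1-G}2\Big).
\end{equation}
\begin{itemize}
\item[(i)] Suppose that $\Lambda$ agrees with a linear functional on the
sign functions of each fresh $Q$-context. Then
$\Lambda(\chi)=Q(\chi)\Lambda(1)$ for every fresh monomial $\chi$.
\item[(ii)] Suppose that, for each finite set of fresh copies, $\Lambda$
agrees with a linear functional on all sign functions in $\V$ on these
copies. Then $\Lambda(G)=Q(G)\Lambda(1)$ for all fresh sign functions
$G\in\V$.
\end{itemize}
\end{lem}
\pf (i) Let $\chi_1,\dots,\chi_n$ be translates of $\chi$ on disjoint fresh
sets of copies. They are measurable for one $Q$-context. Let $L$ be the
linear functional belonging to this context. For its events $e$ we have
$2L(e)=\Lambda(2e-1)-\Lambda(-1)$. By Lemma \ref{cont},
$|L(e)|\le\omega(Q(e))$ for a function $\omega$ as in that lemma which does
not depend on $n$. Put $h=\frac1n\sum_j\chi_j-Q(\chi)$. Then $|h|\le2$ and,
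by (c),
\[ \Lambda(\chi)-Q(\chi)\Lambda(1)=L(h)
=\int_0^2\big[L(\{h>x\})-L(\{h<-x\})\big]\,dx. \]
Under $Q$ the $\chi_j$ are independent, so $Q(\{|h|>x\})\le1/(nx^2)$. By
dominated convergence the integral tends to zero as $n\to\infty$.

(ii) Expand $G$ in monomials and apply (i). \eop

Each of the remaining computations involves finitely many copies. We choose
a polynomial as in (b) for a set containing all of them, and average it so
that it is invariant under permutations of that set. For admissible sign
functions $F$ we can then write
\begin{equation}\label{forms}
m(F):=\mu\Big(\frac{1+F}2\Big)=m_0+m_1(F)+m_2(F,F)+m_3(F,F,F),\qquad
q(F)=B(F,F),
\end{equation}
where $m_1,m_2,m_3$ and $B$ are symmetric multilinear forms which are
invariant under these permutations.

\begin{co}\label{average}
Let $W_1,\dots,W_r$ be functions with disjoint supports such that
$F_\eps=\sum_s\eps_sW_s$ is an admissible sign function for every $\eps$.
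Let $G\in\V$ be a fresh sign function, and let $G_1,\dots,G_r$ be
translates of $G$ on disjoint fresh sets of copies. Then
\begin{equation}\label{av2}
q\Big(\sum_sW_sG_s\Big)=Q(G)^2\sum_{s\ne t}B(W_s,W_t)+\E_\eps\,q(F_\eps G)
\end{equation}
and, if $r\ge3$,
\begin{equation}\label{av3}
\E_\eps\Big[\eps_1\eps_2\eps_3\,m\Big(\sum_s\eps_sW_sG_s\Big)\Big]
=Q(G)^3\,\E_\eps\big[\eps_1\eps_2\eps_3\,m(F_\eps)\big].
\end{equation}
\end{co}
\pf Let the $G_s$ at first be arbitrary sign functions in $\V$ on disjoint
fresh sets of copies, and put $H_\eps=\sum_s\eps_sW_sG_s$. For $s\ne t$,
\begin{align*}
\E_\eps[\eps_s\eps_t\,q(H_\eps)]&=2B(W_sG_s,W_tG_t),\\
\E_\eps[\eps_1\eps_2\eps_3\,m(H_\eps)]&=6m_3(W_1G_1,W_2G_2,W_3G_3).
\end{align*}
As functions of any one of the $G_s$, the left hand sides have the form
(\ref{Lambda}). The right hand sides are linear in each $G_s$ which occurs
in them, and independent of the others. So Lemma \ref{indep}(ii) allows us
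to replace each occurring $G_s$ in turn by the number $Q(G_s)$. This proves
(\ref{av3}) and gives the off-diagonal terms in (\ref{av2}). By the
invariance of $B$, the diagonal terms add up to
$\sum_sB(W_sG,W_sG)=\E_\eps\,q(F_\eps G)$. \eop

\section{Strong positivity from a violation of the CHSH inequality}
In Sections V.1 and V.2 we assume that $\beta:=Q(S)>1$ and that $\mu\ge0$
satisfies (a)--(d).

\subsection{Absence of third-order interference on simple algebras}
By (\ref{av3}), a sign function with $Q(G)=M$ multiplies third-order
interference by $M^3$. We show that $G$ can be chosen so that the weights
of the events involved grow only like $M^2$.

\begin{prop}\label{third}
The restriction of $\mu$ to any simple algebra has level two.
\end{prop}
\pf Let $A_1,A_2,A_3$ be disjoint events of a simple algebra, let $A_4$ be
the complement of their union, and put $F_\eps=\sum_{i=1}^4\eps_iA_i$. By
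(\ref{forms}),
\[ \kappa:=\E_\eps[\eps_1\eps_2\eps_3\,m(F_\eps)]
=6m_3(A_1,A_2,A_3)=\tfrac18I_3(A_1,A_2,A_3). \]
Let $G\in\V$ be a fresh sign function. Since $m\ge0$, Equation (\ref{av3})
gives
\begin{equation}\label{cube}
|Q(G)|^3|\kappa|\le\E_\eps\,m\Big(\sum_i\eps_iA_iG_i\Big)
=\tfrac12\sum_iB(A_iG_i,A_iG_i)=\tfrac12\,\E_\eps\,q(F_\eps G).
\end{equation}

To construct $G$, take $n$ fresh copies and give them independent random
types $1,2,3,4$ with probabilities $\frac17,\frac27,\frac27,\frac27$. Let
$R$ be the product of $S$ over the copies of type 1. Let $(v_s)$ be the
product of the frames $(1\pm S_k)/2$ over the other copies, where $k$ is
the type of the copy. Put $H=R\sum_s\eps'_sv_s$ with new independent signs
$\eps'_s$. The second moment $\E[H\otimes H]$ is the product over the $n$
copies of
\[ \frac17\,S_1\otimes S_1+\frac27\sum_{k=2}^4
\frac{1\otimes1+S_k\otimes S_k}2
=\frac37\,1\otimes1+\frac17\sum_{k=1}^4S_k\otimes S_k. \]
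This is also the second moment of a balanced function, namely a product of
independent factors which equal $1$ with probability $\frac37$ and each
$\pm S_k$ with probability $\frac1{14}$. Since $q(F_\eps H)$ is linear in
$H\otimes H$, Lemma \ref{bound}(i) gives $\E\,q(F_\eps H)\le C$, where
$C=\max_\eps C_{F_\eps}$. By Markov's inequality and the law of large
numbers, for large $n$ we can fix the types so that
\[ \E_{\eps,\eps'}\,q(F_\eps H)\le2C
\qquad\text{and}\qquad M:=Q(R)\ge\beta^{n/8}. \]

Let $R_s$ be translates of $R$ on disjoint fresh sets of copies and put
$G=\sum_sv_sR_s$. Then $Q(G)=M\sum_sQ(v_s)=M$. For fixed $\eps$ apply
(\ref{av2}) to the functions $W_s=v_sF_\eps$ and the translates of $R$.
Since
\[ \sum_{s\ne t}B(W_s,W_t)
=q(F_\eps)-\E_{\eps'}\,q\Big(F_\eps\sum_s\eps'_sv_s\Big)\le C, \]
we obtain $q(F_\eps G)\le CM^2+\E_{\eps'}\,q(F_\eps H)$. Now (\ref{cube})
yields $2M^3|\kappa|\le CM^2+2C$. Letting $n\to\infty$ we find $\kappa=0$.
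\eop

Each simple algebra therefore carries a decoherence functional $D$, and
\begin{equation}\label{qD}
q(F)=\tfrac12+\tfrac12D(F,F)
\end{equation}
for the sign functions $F$ of that algebra.

\subsection{Existence of frames of small total weight}
For a simple event $A$ and a fresh frame $\pi=(v_s)$ put
\[ \mu_\pi(A)=\sum_s\mu(Av_s). \]
When $\pi$ is the frame $(1\pm G)/2$ we write $\mu_G(A)$. For an additive
measure $\mu_\pi(A)$ would equal $\mu(A)$. We need frames for which it is
nearly zero, so that nearly all the weight of $A$ is due to interference
between different cells. We first show that the total weight can be
increased.

\begin{lem}\label{growth}
There are a number $\delta>0$ and a random sign function $Z\in\V$ such
that, for every simple event $A$,
\[ \E\,\mu_Z(A)\ge(1+\delta)\mu(A), \]
when $Z$ is translated to fresh copies.
\end{lem}
\pf For fresh sign functions $G\in\V$ put
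\[ c(G)=\mu\Big(A\frac{1+G}2\Big)-\mu\Big(A\frac{1-G}2\Big), \]
so that $|c(G)|\le\mu_G(A)$. The event $A$ and a fresh $Q$-context lie in a
common simple algebra. On that context $c(G)=D(AG,A)$, which is linear in
$G$. Hence Lemma \ref{indep}(i) gives
\begin{equation}\label{mono}
c(\chi)=Q(\chi)\mu(A)
\end{equation}
for all fresh monomials $\chi$.

This does not determine $c(S)$, since $c$ may be cubic. We estimate the
discrepancy by amplifying it. Fix one fresh copy and put $u=(b_0+b_1)/2$
and $w=(b_0-b_1)/2$. These functions have complementary supports, and
$S=a_0u+a_1w$. For a sign function $R\in\V$ on further fresh copies define
\begin{align*}
\Delta(R)=\sum_\pm\big[\,&c(Ra_0u\pm a_1w)-c(Ra_0u\pm a_0w)\\
{}+{}&c(Ra_1w\pm a_0u)-c(Ra_1w\pm a_1u)\,\big].
\end{align*}
The eight arguments are sign functions in $\V$, which we denote by
$Z_1,\dots,Z_8$. By (b), $c$ is the restriction of an odd polynomial
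$c_1(x)+c_3(x,x,x)$, with $c_1$ linear and $c_3$ symmetric trilinear. Thus
\[ \sum_\pm\big[c(x\pm y)-c(x\pm y')\big]=6c_3(x,y,y)-6c_3(x,y',y') \]
is linear in $x$. So $\Delta$ is linear in $R$. It also has the form
(\ref{Lambda}), and Lemma \ref{indep}(ii) gives $\Delta(R)=Q(R)\Delta(1)$.
On the other hand, by the oddness of $c$ and (\ref{mono}),
\[ \Delta(1)=2c(S)-c(a_0b_0)-c(a_0b_1)-c(a_1b_0)+c(a_1b_1)
=2c(S)-2\beta\mu(A). \]
If $M=Q(R)>0$, it follows that
\[ \beta\mu(A)=c(S)-\frac{\Delta(R)}{2M}
\le\mu_S(A)+\frac1{2M}\sum_{i=1}^8\mu_{Z_i}(A). \]
Take for $R$ a product of so many translates of $S$ that
$1+\delta:=\beta/(1+4/M)>1$. Let $Z$ take the values $S,Z_1,\dots,Z_8$ with
probabilities proportional to $1,\frac1{2M},\dots,\frac1{2M}$. Neither
$\delta$ nor $Z$ depends on $A$. \eop

Since the average over all relabellings stays bounded, the other
relabellings of $Z$ have to compensate for this increase.

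\begin{prop}\label{decay}
Given finitely many simple events and $\eta>0$, there is a fresh frame
$\pi$ such that $\mu_\pi(A)<\eta$ for each of these events $A$.
\end{prop}
\pf Let $Z$ use $l$ copies and put $\theta=16^{-l}$. Let $\sigma$ be the
random frame $(1\pm Z^\gamma)/2$, where $\gamma$ is an independent uniform
relabelling of these copies. Define $\sigma'$ in the same way with $\gamma$
conditioned not to be the identity. By Lemma \ref{growth}, for every simple
event $A$ on other copies,
\begin{equation}\label{step}
\E\,\mu_\sigma(A)\ge\theta(1+\delta)\mu(A)+(1-\theta)\E\,\mu_{\sigma'}(A)
=(1+\theta\delta)\,\E\,\mu_\rho(A).
\end{equation}
Here $\rho$ is the random frame which is trivial with probability
$\theta(1+\delta)/(1+\theta\delta)$ and is otherwise distributed like
$\sigma'$.

Let $\sigma_n$ and $\rho_n$ be the products of $n$ independent translates
of $\sigma$ and $\rho$, respectively, on disjoint fresh sets of copies. We
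replace the factors $\sigma$ by $\rho$ one at a time. At each step we apply
(\ref{step}) to the simple events $Av$, where $v$ runs through the cells of
the product of the other $n-1$ factors. This gives
\begin{equation}\label{geom}
\E\,\mu_{\rho_n}(A)\le(1+\theta\delta)^{-n}\,\E\,\mu_{\sigma_n}(A).
\end{equation}

It remains to bound the last expectation. For a fresh frame $\pi=(v_s)$ put
$G_\eps=\sum_s\eps_sv_s$, and let $F=2A-1$. By (\ref{qD}) and the
parallelogram law,
\begin{equation}\label{split}
\E_\eps\,q(FG_\eps)=\tfrac12+\tfrac12\sum_sD(Fv_s,Fv_s)
=\tfrac12+\mu_\pi(A)+\mu_\pi(1-A)-\tfrac12\mu_\pi(1).
\end{equation}
Adding the same identity for $A=1$ we obtain
$\mu_\pi(A)\le\E_\eps\,q(FG_\eps)+\E_\eps\,q(G_\eps)$. For $\pi=\sigma_n$
the random function $G_\eps$ is balanced, so by Lemma \ref{bound}(i)
$\E\,\mu_{\sigma_n}(A)$ is bounded independently of $n$. Now sum
(\ref{geom}) over the given events. For large $n$ the sum is less than
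$\eta$, and some value of $\rho_n$ is the required frame. \eop

\subsection{Existence of a strongly positive joint measure}
We now come to the main theorem and its corollaries.

\begin{theo}\label{main}
Let $P$ be a behaviour on any scenario, and let $Q$ be a box in the CHSH
scenario which violates a CHSH inequality. If $P\otimes Q^{\otimes N}$ has
a joint measure of level three for every $N$, then $P$ is strongly
positive.
\end{theo}

When $Q$ is strongly positive, for instance quantum, the converse follows
by taking tensor products. Thus any one such box suffices to test the
strong positivity of all behaviours.

\begin{co}\label{tsirelson}
For a box $Q$ in the CHSH scenario the following are equivalent:
\begin{itemize}
\item[(i)] $Q^{\otimes N}$ has a joint measure of level two for every $N$;
\item[(ii)] $Q^{\otimes N}$ has a joint measure of level three for every
$N$;
\item[(iii)] $Q$ is strongly positive.
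\end{itemize}
In particular, each of them implies Tsirelson's bound. Moreover, let $s_N$
be the supremum of the CHSH values of those $Q$ for which $Q^{\otimes N}$
has a joint measure of level three. Then $s_N\to2\sqrt2$.
\end{co}
\pf Tensor products show that (iii) implies (i), and (i) implies (ii).
Assume (ii). If $Q$ violates a CHSH inequality, apply Theorem \ref{main}
with $P=Q$. Otherwise $Q$ has a joint measure of level one by
Theorem \ref{known}(i), and such a measure is strongly positive.

By Theorem \ref{known}(ii), $s_N\ge2\sqrt2$. Suppose that
$\limsup s_N>2\sqrt2$. Then along a subsequence there are boxes $Q_N\to Q$
such that $Q_N\otimes Q_N^{\otimes N}$ has a joint measure of level three
and $2Q(S)>2\sqrt2$. By the remark after Proposition \ref{limit} there is a
$\mu\ge0$ satisfying (a)--(d) with $P=Q$. The proof of Theorem \ref{main}
below uses nothing else, so $Q$ is strongly positive. This contradicts
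Theorem \ref{known}(ii). \eop

\begin{co}\label{almost}
Consider the classes of boxes which are closed under products, which
contain a box in the CHSH scenario violating a CHSH inequality, and in
which $P^b$ has a joint measure of level three for every member $P$. The
almost quantum boxes form the largest such class. The same holds with level
two in place of level three.
\end{co}
\pf By Theorem \ref{known}(iii) and (iv) the almost quantum boxes form such
a class, even for level two. Let $P$ belong to any such class and let $Q$
be a member violating a CHSH inequality. Every context of
$P^b\otimes Q^{\otimes N}$ is a context of $(P\otimes Q^{\otimes N})^b$. So
Theorem \ref{main} applies to $P^b$, and $P$ is almost quantum by
Theorem \ref{known}(iii). \eop

\noindent\textbf{Proof} of Theorem \ref{main}: After a relabelling we may
assume that $\beta=Q(S)>1$. Let $\mu$ be given by Proposition \ref{limit}.
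Let $\mathcal S$ be the finite set of sign functions on $\Xi$ which are
measurable for some context of $P$. This set spans $V_P$, and
$\mathcal S=-\mathcal S$.

Fix $n\ge1$ and let $R$ be the product of $S$ over $n$ copies. By
Proposition \ref{decay} there is a fresh frame $\pi=(v_s)$ such that
\begin{equation}\label{small}
\mu_\pi\Big(\frac{1+\varphi}2\Big)\le\frac1n\quad\text{and}\quad
\mu_\pi\Big(\frac{1+\varphi R}2\Big)\le\frac1n
\qquad\text{for all }\varphi\in\mathcal S.
\end{equation}
Let $R_s$ be translates of $R$ on disjoint fresh sets of copies. Choose $B$
as in (\ref{forms}) for all the copies now in use, and define a symmetric
bilinear form on $V_P$ by
\[ \Phi_n(f,g)=2\sum_{s\ne t}B(v_sf,v_tg). \]
We shall show that $\Phi_n$ nearly reproduces $P$ and is nearly positive
semidefinite.

Let $e$ be an event of a context $\cC$. Write a sign function of the simple
algebra $\cC\otimes\pi$ as a signed sum of its atoms, and compare the
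coefficients of the products of two signs in (\ref{forms}) and (\ref{qD}).
This shows that $2B$ and $D$ agree on pairs of distinct atoms. Hence
\[ \Phi_n(e,e)=\sum_{s\ne t}D(v_se,v_te)=P(e)-\mu_\pi(e). \]
By (\ref{small}), $\Phi_n(e,e)\to P(e)$ as $n\to\infty$. The parallelogram
law then gives $\Phi_n(\varphi,\varphi)\to1$ for every
$\varphi\in\mathcal S$.

Next let $f$ lie in the convex hull of $\mathcal S$, so that $f=\E\varphi$
for a random element $\varphi$ of $\mathcal S$. Let the $\varphi_s$ be
independent and distributed like $\varphi$. Apply (\ref{av2}) with
$W_s=v_s\varphi_s$ and $G=R$, and take expectations. The off-diagonal terms
factorize by independence. In each diagonal term $\varphi_s$ may be
replaced by $\varphi$. Thus
\[ 0\le\E\,q\Big(\sum_sv_s\varphi_sR_s\Big)
=\tfrac12\beta^{2n}\,\Phi_n(f,f)
+\E\,q\Big(\varphi R\sum_s\eps_sv_s\Big). \]
By (\ref{split}) and (\ref{small}) the last term is at most
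$\frac12+\frac2n\le3$. Therefore
\begin{equation}\label{psd}
\Phi_n(f,f)\ge-6\beta^{-2n}.
\end{equation}

Taking $f=(\varphi\pm\varphi')/2$ in (\ref{psd}) shows that the numbers
$\Phi_n(\varphi,\varphi')$, with $\varphi,\varphi'\in\mathcal S$, are
bounded. So a subsequence of $(\Phi_n)$ converges to a symmetric bilinear
form $\Phi$ on $V_P$. Every element of $V_P$ is a multiple of an element of
the convex hull of $\mathcal S$. Hence $\Phi$ is positive semidefinite, by
(\ref{psd}). Moreover $\Phi(e,e)=P(e)$ for every event $e$ of every
context. Finally, let $\Pi$ be a linear projection of $\R^\Xi$ onto $V_P$.
Then $A\mapsto\Phi(\Pi A,\Pi A)$ is a strongly positive joint measure for
$P$. \eop

\noindent\emph{Remark}: Both hypotheses of Theorem \ref{main} are sharp. To
see this let $P$ be the Popescu-Rohrlich box, which is not strongly
positive. By Theorem \ref{four}, $P\otimes Q^{\otimes N}$ always has a
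joint measure of level four. Next suppose that $Q$ satisfies the CHSH
inequalities, so that $Q^{\otimes N}$ has a joint probability distribution
$p$. Let $\mu_P$ be a joint measure of level two for $P$ \cite{Craig07}.
Then $A\mapsto\sum_{z\in\Omega^N}p(z)\,\mu_P(A(\cdot,z))$ is a joint
measure of level two for $P\otimes Q^{\otimes N}$.

\subsection{Discussion}
Our results determine the force of every level of Sorkin's hierarchy for
classes of boxes which are closed under products and contain a violation of
the CHSH inequality. Level one admits no such class. At levels two and
three the largest class consists of the strongly positive boxes, and it
becomes the almost quantum class when branching measurements are included.
From level four on, without branching, every no-signalling box is allowed.
In particular, sufficiently many copies of a box beyond Tsirelson's bound
require interference of \emph{fourth} order.

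The same theorem bears on the search for other composition rules proposed
in \cite{BoesN17}. Suppose that a theory violates the CHSH inequality, and
that its rule for composing decoherence functionals makes the outcomes of
separate measurements statistically independent. Then, whatever this rule
is, the Bell correlations of the theory are almost quantum, provided that
branching measurements are possible. This conclusion concerns observable
probabilities. We construct a strongly positive functional which reproduces
them, and do not assert that the functional originally given is strongly
positive.

Several questions are not settled here. The proof uses compactness and
gives no rate for $s_N\to2\sqrt2$. We do not know whether $Q$ can be
replaced by an arbitrary nonlocal box in a larger Bell scenario, nor what
the levels from four on imply when branching is allowed. Finally, our
argument uses the positivity of the measure on events other than those in
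Henson's proof of the exclusivity principle. It therefore does not decide
whether local orthogonality for copies of a single box already implies
Tsirelson's bound.

\end{document}
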